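\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title[Thermalization for the Kadanoff--Baym equations]{Thermalization for the Kadanoff--Baym equations of weakly interacting lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kadanoff--Baym equations, Hubbard model, thermalization, KMS condition, quantum Boltzmann equation}

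\begin{abstract}
The Kadanoff--Baym equations are time-reversible equations with memory for the two-time Green functions of a quantum many-body system. Simulations in nuclear physics, field theory and solid state physics have long indicated that their solutions thermalize, although no $H$-theorem is available for the momentum-resolved equations. We prove thermalization for the Hubbard model on $\Z^d$, $d\geq2$, in the self-consistent second Born approximation. The coupling is small but fixed, and the initial momentum distribution is an arbitrary H\"older function, which may be far from equilibrium. The Green functions converge exponentially fast to a stationary solution which satisfies the Kubo--Martin--Schwinger condition exactly and depends only on the density and the energy. We also show that the quantum Boltzmann equation approximates the solution uniformly for all times.
\end{abstract}

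\maketitle

\section{Introduction}
Consider spin-$\frac12$ fermions on $\Z^d$ with nearest-neighbor hopping and an on-site interaction of strength $\lambda\in\R$. For translation invariant and spin symmetric states, the Kadanoff--Baym equations read
\begin{equation}\label{KB}
\begin{split}
(\partial_t+i\en)G^\pm(t,s)&=-\lambda^2\int_0^t\Sigma^0(t,u)G^\pm(u,s)\,du+\lambda^2\int_0^s\Sigma^\pm(t,u)G^0(u,s)\,du,\\
G^\pm(s,t)&=\overline{G^\pm(t,s)},\qquad G^+(0,0)=f_0,\qquad G^-(0,0)=1-f_0,
\end{split}
\end{equation}
for $t,s\geq0$. All functions also depend on the momentum $k=(k^1,\dots,k^d)\in\T^d=(\R/2\pi\Z)^d$, and
\[
\en(k)=-\sum_{j=1}^d\cos k^j,\qquad G^0=G^++G^-,\qquad \Sigma^0=\Sigma^++\Sigma^-.
\]
The unknowns $G^+=-iG^<$ and $G^-=iG^>$ represent the correlations $\langle a_k^*(s)a_k(t)\rangle$ and $\langle a_k(t)a_k^*(s)\rangle$. In particular, $G^+(t,t,k)$ is the momentum distribution at time $t$. The system is closed by the second Born self-energy
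\begin{equation}\label{Sigma}
\Sigma^\pm(t,s,k_1)=\int_{\T^{2d}}\overline{G^\mp(t,s,k_2)}\,G^\pm(t,s,k_3)\,G^\pm(t,s,k_4)\,dk_3dk_4,\qquad k_2=k_3+k_4-k_1.
\end{equation}
The Hartree term is a constant, and it has been removed by a phase factor.

\subsection{Motivations and earlier work}
Equations of this type go back to Kadanoff and Baym \cite{KB} and to Keldysh \cite{Ke}. Self-consistent closures such as \eqref{Sigma} conserve the particle number and the energy \cite{BK,Ba}. In contrast to the Boltzmann equation, they do not assume sharp quasiparticles or instantaneous collisions, and they are invariant under the time reversal $G(t,s)\mapsto\overline{G(-t,-s)}$. A self-energy of the form \eqref{Sigma} also arises, at the formal level, as the large-$N$ limit of translation invariant lattice models of Sachdev--Ye--Kitaev type \cite{CWBS}.

The basic question about these equations is whether they drive an isolated system to thermal equilibrium. Danielewicz \cite{Da} observed relaxation in simulations of nuclear matter. Berges and Cox \cite{BC} found numerically, for a scalar field, that different data with the same energy approach the same thermal state. Further evidence for bosons and for fermions is given in \cite{JCG,BBS}. Ivanov, Knoll and Voskresensky \cite{IKV} obtained an $H$-theorem after a gradient expansion, which changes the equation. We know of no proof of thermalization for a momentum-dependent self-energy on a lattice of finite dimension.

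The mathematical work on weakly interacting Fermi gases has concentrated on the kinetic limit, in which $\lambda\to0$ while $\lambda^2t$ stays bounded. Conditional and term-by-term derivations of the quantum Boltzmann equation can be found in \cite{ESY,BCEP,LS}. Recently, Madsen, Nam, Spohn and Tran \cite{MNST} derived the kinetic damping of equilibrium time correlations from the many-body dynamics of lattice fermions. For the limiting equation, Lukkarinen, Mei and Spohn \cite{LMS} proved global well-posedness of the Hubbard--Boltzmann equation in dimensions $d\geq3$. Bricmont and Kupiainen \cite{BrK} treated the related phonon Boltzmann equation near equilibrium.

The limit $t\to\infty$ at a fixed coupling is understood for small systems coupled to a thermal reservoir \cite{JP,BFS,DK}. For the two-time equations of spherical spin glasses in a hot bath, Dembo, Guionnet and Mazza \cite{DGM} proved convergence to a solution obeying the fluctuation--dissipation relation. In these problems the environment prescribes the final temperature. In \eqref{KB} there is no environment, and the solution has to generate both the temperature and the decay of the memory.

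\subsection{Notations and spaces}
The measure on each torus has total mass one, and $\langle\tau\rangle=1+|\tau|$. Four momenta $k_1,\dots,k_4$ are always related by $k_1+k_2=k_3+k_4$. For fixed $k_1$, any two of the other three are free variables, and $dk_3dk_4$ is the product measure in these two variables. We write $h_j=h(k_j)$ and
\[
\Delta h=h_1+h_2-h_3-h_4,\qquad \Omega=\Delta\en .
\]
If $g_1,\dots,g_4$ are different functions, then $g_j$ is evaluated at $k_j$. For a distribution $f$ we put $f^+=f$ and $f^-=1-f$.

Fix $0<\theta<1$, which will be the H\"older exponent of the data. We work in the space
\[
X=C^\alpha(\T^d),\qquad 0<\alpha<\min\{\theta,\alpha_0/2\},\qquad \delta=\alpha/4,
\]
where $\alpha_0$ is the absolute constant of Lemma \ref{holder}. The norm of $X$ is denoted by $\|\cdot\|$, and that of $L^p$ by $\|\cdot\|_p$. The space $X$ is a Banach algebra, and $\|gh\|\leq\|g\|_\infty\|h\|+\|g\|\|h\|_\infty$. For a pair we write $\|G\|=\|G^+\|+\|G^-\|$.

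\subsection{Conserved quantities and thermal states}
The density and the kinetic energy of a distribution $f$ are
\[
N(f)=\int_{\T^d}f\,dk,\qquad E(f)=\int_{\T^d}\en f\,dk.
\]
Equation \eqref{KB} conserves the density and the sum of the kinetic and the correlation energy (Lemma \ref{cons}). The conserved values are $N(f_0)$ and $E(f_0)$.

A \emph{stationary solution} is a pair $G^\pm_\infty(t-s,k)$ which solves the equations in \eqref{KB}, without the initial condition, when both time integrals start at $-\infty$. Let $\widehat G_\infty^\pm(\omega,k)=\int_\R e^{i\omega\tau}G_\infty^\pm(\tau,k)\,d\tau$. A stationary solution is \emph{thermal} if it satisfies the Kubo--Martin--Schwinger (KMS) condition
\begin{equation}\label{KMS}
\widehat G_\infty^+(\omega,k)=\frac{\widehat G^0_\infty(\omega,k)}{e^{\beta_\lambda\omega-\zeta_\lambda}+1}\qquad\text{for all }(\omega,k)\in\R\times\T^d,
\end{equation}
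with real constants $\beta_\lambda$ and $\zeta_\lambda$. Since the band is bounded, the inverse temperature $\beta_\lambda$ may have either sign.

\subsection{The kinetic equation}
We define
\[
\kappa^\pm(f)(k_1)=\int\frac{i}{\Omega+i0}\,f_2^\mp f_3^\pm f_4^\pm\,dk_3dk_4,\qquad A^\pm(f)=2\Re\kappa^\pm(f),
\]
and $\kappa=\kappa^++\kappa^-$. These integrals are given a precise meaning in Section \ref{sec:coll}. The quantum Boltzmann equation associated with \eqref{KB} is
\begin{equation}\label{BE}
\partial_tf=Q(f):=A^+(f)f^--A^-(f)f^+,\qquad f(0)=f_0.
\end{equation}
The Fermi--Dirac distributions
\[
m(k)=\frac1{e^{\beta\en(k)-\zeta}+1},\qquad\beta,\zeta\in\R,
\]
are equilibria of \eqref{BE}. For such an $m$, let $\nu=A^+(m)+A^-(m)$ be the collision frequency and $L=-DQ(m)$ the linearized operator on $X$. The decay rate predicted by kinetic theory is
\[
\gamma_*(m)=\min\Big\{\tfrac12\min_k\nu(k),\ \inf\big(\operatorname{spec}L\setminus\{0\}\big)\Big\}.
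\]
We show in Lemma \ref{gap} that the spectrum is real and that $\gamma_*(m)>0$.

\subsection{Hypothesis on the initial data}
For $\Lambda\geq2$ we consider the class
\[
\cD=\big\{f_0:\T^d\to[0,1]\ :\ \|f_0\|_{C^\theta}\leq\Lambda,\quad \Lambda^{-1}\leq N(f_0)\leq1-\Lambda^{-1}\big\},
\]
which is compact in $X$. Every H\"older continuous distribution other than the empty band and the full band belongs to such a class. The data may equal $0$ or $1$ on open sets.

\subsection{Main results}
For every $\lambda$ and every $f_0\in\cD$, the problem \eqref{KB}--\eqref{Sigma} has a unique global solution (Proposition \ref{exist}). Our first theorem describes its behavior as time tends to infinity.

\begin{theorem}\label{main}
Let $d\geq2$. There are $\lambda_0,\gamma,C>0$, depending only on $d$, $\theta$ and $\Lambda$, such that the following hold for $0<|\lambda|\leq\lambda_0$ and $f_0\in\cD$.
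\begin{enumerate}
\item There is a stationary solution $G^\pm_\infty$ with $|G^\pm_\infty(\tau,k)|\leq Ce^{-\gamma\lambda^2|\tau|}$ such that
\[
\sup_k|G^\pm(t,s,k)-G^\pm_\infty(t-s,k)|\leq Ce^{-\gamma\lambda^2\max\{t,s\}}\qquad\text{for all }t,s\geq0.
\]
\item The limit satisfies the KMS condition \eqref{KMS}.
\item Two data in $\cD$ with the same values of $N$ and $E$ have the same limit.
\end{enumerate}
\end{theorem}

The second theorem relates the whole evolution, the rate and the final temperature to kinetic theory.

\begin{theorem}\label{kinetic}
Let $d\geq2$ and $f_0\in\cD$. Let $f$ solve \eqref{BE}, and let $m$ be the Fermi--Dirac distribution with the same $N$ and $E$ as $f_0$. For each $0<\gamma<\gamma_*(m)$ there are $\lambda_1,C>0$ such that the following hold for $0<|\lambda|\leq\lambda_1$.
\begin{enumerate}
\item Statements (1) and (2) of Theorem \ref{main} are true with this value of $\gamma$.
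\item For all $0\leq s\leq t<\infty$,
\[
\Big\|G^\pm(t,s)-\exp\Big(-i(t-s)\en-\int_{\lambda^2s}^{\lambda^2t}\kappa(f(u))\,du\Big)f^\pm(\lambda^2s)\Big\|_\infty\leq C|\lambda|^{2\delta}e^{-\gamma\lambda^2(t-s)}.
\]
In particular, $\sup_{t\geq0}\|G^+(t,t)-f(\lambda^2t)\|_\infty\leq C|\lambda|^{2\delta}$.
\item The parameters in \eqref{KMS} satisfy $|\beta_\lambda-\beta|+|\zeta_\lambda-\zeta|\leq C|\lambda|^{2\delta}$.
\end{enumerate}
\end{theorem}

Both theorems concern the closed system \eqref{KB}--\eqref{Sigma}. We make no claim about the exact many-body dynamics. The assumption $d\geq2$ is needed for our approach, because \eqref{BE} has infinitely many collision invariants on the chain \cite{FMS}. Discontinuous data, such as the Fermi sea, are not covered.

\subsection{Main difficulties and our strategy}
As in the theory of open systems \cite{Dav,DK}, we regard the dynamics at fixed $\lambda$ as a perturbation of its Markovian limit. Three difficulties have to be resolved.

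\subsubsection{Singular collision manifolds}
The manifolds $\{\Omega=0\}$ have degenerate critical points, so the collision rates have little regularity in $k$. On the other hand, the principal value in $\kappa^\pm$ is not controlled by the supremum norm; see the discussion in \cite{LMS}. We show that the collision integral is H\"older continuous with a bound that uses only the supremum norm of one of its three arguments, and that this argument can be chosen freely. Placing the highest frequency in that position gives a gain of regularity.

\subsubsection{Slow decay of the memory}
In a space of such low regularity we have no absolutely integrable bound for the memory kernel that is uniform in $\lambda$. The gain of regularity shows instead that an antiderivative of the kernel decays like $\langle\tau\rangle^{-\delta}$. One integration by parts then turns \eqref{KB} into \eqref{BE} plus a remainder. The remainder is small for all times, because the solution itself decays away from the diagonal $t=s$.

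\subsubsection{An unknown limit}
The comparison with \eqref{BE} only brings the solution within $O(|\lambda|^{2\delta})$ of a Fermi--Dirac distribution, and there is no Lyapunov functional to remove the remaining error. We therefore compare the solution with its own time translates. The two neutral modes of $L$ are controlled by the exact conservation laws, and all other modes contract. This produces a stationary limit. For stationary solutions an exact entropy identity holds on the frequency--momentum space, and it forces \eqref{KMS}.

\subsection{Outline of the paper}
Section \ref{sec:coll} contains the estimates of the collision integrals. In Section \ref{sec:BE} we prove that solutions of \eqref{BE} relax in the norm of $X$. Section \ref{sec:exist} gives global existence and the conservation laws for \eqref{KB}. The estimates that are uniform in $\lambda$ are derived in Section \ref{sec:kin}, and the two theorems are proved in Section \ref{sec:therm}.

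\section{Estimates of the collision integrals}\label{sec:coll}

\subsection{The collision measure}
We begin with a bound on the density of states.

\begin{lemma}\label{dos}
There is an absolute constant $a>0$ with the following property. For every $k_1$ and every Borel set $B\subset\T^2$, the image under $\Omega$ of the measure $1_B(k_3^1,k_4^1)\,dk_3dk_4$ has a density bounded by $C|B|^{2a}$.
\end{lemma}

\begin{proof}
We have $\Omega=\sum_j\Omega^j$, where $\Omega^j$ involves only the $j$th coordinates. Thus the $\Omega^j$ are independent random variables. The substitution $(k_3^j,k_4^j)=(p+z,p-z)$ preserves the measure on $\T^2$ and gives
\[
\Omega^j=-\cos k_1^j-\cos(2p-k_1^j)+2\cos p\cos z .
\]
For fixed $p$, this variable has the arcsine law with the endpoints
\[
b_\pm(p)=-\cos k^j_1-\cos(2p-k^j_1)\pm2\cos p.
\]
Its density is therefore at most $C|\cos p|^{-1/2}\sum_\pm|\omega-b_\pm(p)|^{-1/2}$ on the interval between them. Hence the density $\rho^j$ of $\Omega^j$ satisfies
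\[
\rho^j\leq C\sum_\pm\sum_{r\leq4\text{ dyadic}}r^{-1/2}n_r^\pm,\qquad n^\pm_r(\omega)=\int_\T|\cos p|^{-1/2}1_{\{|b_\pm(p)-\omega|\leq r\}}\,dp .
\]
The function $e^{2ip}(b_\pm(p)-\omega)$ is a quartic polynomial in $e^{ip}$ whose leading coefficient has modulus $1/2$. Factoring it, we see that $\{|b_\pm-\omega|\leq r\}$ has measure at most $Cr^{1/4}$. The H\"older inequality gives $\|n_r^\pm\|_\infty\leq Cr^{1/12}$, and clearly $\|n_r^\pm\|_1\leq Cr$. Thus
\[
r^{-1/2}\|n_r^\pm\|_{\ell}\leq Cr^{\frac{11}{12\ell}-\frac5{12}},
\]
and $\rho^j$ is bounded in $L^\ell$, uniformly in $k_1$, for any fixed $2<\ell<11/5$.

Let $\rho_B$ be the density of $\Omega^1$ restricted to $B$. Then $0\leq\rho_B\leq\rho^1$ and $\|\rho_B\|_1=|B|$, so $\|\rho_B\|_2\leq C|B|^{2a}$ by interpolation. The density in the statement is $\rho_B*\rho^2*\dots*\rho^d$. Since $d\geq2$, it is at most $\|\rho_B\|_2\|\rho^2\|_2$.
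\end{proof}

For a bounded function $\Psi$ of the four momenta, let $\varrho[\Psi](\cdot,k_1)$ be the density of the image of $\Psi\,dk_3dk_4$ under $\Omega$. It is supported in $[-4d,4d]$ and bounded by $C\|\Psi\|_\infty$.

\begin{lemma}\label{holder}
Let $0<\sigma<\alpha_0:=a/(2+a)$ and $b=a/(1+a)$. Let $\Psi\in C^\sigma(\T^{3d})$, $g\in C(\T^d)$ and $i\in\{2,3,4\}$. Then $\varrho[g(k_i)\Psi]$ has a continuous version, and
\begin{align}
\|\varrho[g(k_i)\Psi]\|_{C^\sigma(\R\times\T^d)}&\leq C\|g\|_\infty\|\Psi\|_{C^\sigma},\label{h1}\\
\|\varrho[g(k_i)\Psi]\|_\infty&\leq C\|g\|_1^b\|g\|_\infty^{1-b}\|\Psi\|_\infty.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Let $\{i,j,l\}=\{2,3,4\}$, and use $k_1$, $k_i$ and $z=k_j$ as independent variables. Then
\[
V:=\partial_{z^1}\Omega=\pm(\sin k_j^1-\sin k_l^1),
\]
and for each $k_1$ the set $\{|V|\leq r\}$ has measure at most $Cr^{1/2}$. Take a smooth dyadic partition $1=\sum_{r\leq4}\chi(V/r)$ on $\{V\neq0\}$, with $\chi$ supported in $\{1/2\leq|x|\leq2\}$. Put $\varrho_r=\varrho[g(k_i)\chi(V/r)\Psi]$. We claim that
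\begin{equation}\label{pieces}
\|\varrho_r\|_\infty\leq C\min\{r^a\|g\|_\infty,\ r^{-1}\|g\|_1\}\|\Psi\|_\infty,\qquad
\|\nabla_{\omega,k_1}\varrho_r\|_\infty\leq Cr^{-2}\|g\|_\infty\|\Psi\|_{C^1}.
\end{equation}
The bound with $r^a$ follows from Lemma \ref{dos}. For the bound with $r^{-1}$ we integrate first in $z^1$. In this variable $\Omega$ is a trigonometric polynomial of degree one, so it takes each value at most twice on the set where $|V|\geq r/2$.

For the gradient, let $\varphi(\omega,k_1)$ be a test function and put $\tilde\varphi=\varphi(\Omega,k_1)$. Then
\[
(\partial_\omega\varphi)(\Omega,k_1)=V^{-1}\partial_{z^1}\tilde\varphi,\qquad
(\nabla_{k_1}\varphi)(\Omega,k_1)=\big(\nabla_{k_1}-V^{-1}(\nabla_{k_1}\Omega)\,\partial_{z^1}\big)\tilde\varphi .
\]
We multiply by $g(k_i)\chi(V/r)\Psi$ and integrate by parts. No derivative falls on $g(k_i)$. The result is at most $Cr^{-2}\|g\|_\infty\|\Psi\|_{C^1}\|\tilde\varphi\|_1$, and $\|\tilde\varphi\|_1\leq C\|\varphi\|_1$ by Lemma \ref{dos}. This proves \eqref{pieces}.

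Now let $\Psi\in C^\sigma$, and split it into a mollification at scale $\eta\leq1$ and the rest. By \eqref{pieces}, an increment of $\varrho_r$ over a distance $h$ is at most
\[
C\|g\|_\infty\|\Psi\|_{C^\sigma}\big(r^a\eta^\sigma+r^{-2}h\eta^{\sigma-1}\big).
\]
The same bound holds for $\eta>1$ by the supremum estimate alone. The choice $\eta=hr^{-2-a}$ makes the bracket $2r^{a-\sigma(2+a)}h^\sigma$, which is summable in $r$. This gives \eqref{h1}, and summing the first estimate of \eqref{pieces} gives \eqref{h2}. The continuous version is the density for every $k_1$, because the image measure depends weakly continuously on $k_1$.
\end{proof}

By Lemma \ref{holder} and the density of H\"older functions, the formula
\[
\int\Psi\,d\mu_{k_1}=2\pi\varrho[\Psi](0,k_1)=\lim_{\eta\to0}\frac\pi\eta\int_{|\Omega|\leq\eta}\Psi\,dk_3dk_4
\]
defines positive measures $\mu_{k_1}$ on $\{\Omega=0\}$. They have uniformly bounded mass and are weakly continuous in $k_1$. The measure $\mu=dk_1\,\mu_{k_1}$ is invariant under $k_1\leftrightarrow k_2$, under $k_3\leftrightarrow k_4$, and under $(k_1,k_2)\leftrightarrow(k_3,k_4)$. Hence each of its one-point marginals is at most $C\,dk$.

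We call a collision \emph{regular} if $\Omega=0$ and $\nabla\en(k_3)\neq\nabla\en(k_4)$. Near a regular collision, $\mu_{k_1}$ and $\mu$ are smooth positive measures on hypersurfaces. Such a collision therefore belongs to their supports.

For a triple $\mathbf g=(g_2,g_3,g_4)$ we set
\[
\cC[\mathbf g](k_1)=\int g_2g_3g_4\,d\mu_{k_1}.
\]
For $\sigma<\alpha_0$ and any labeling $\{i,j,l\}=\{2,3,4\}$, the estimate \eqref{h1} yields
\begin{equation}\label{tame}
\|\cC[\mathbf g]\|_{C^\sigma}\leq C\|g_i\|_\infty\big(\|g_j\|_{C^\sigma}\|g_l\|_\infty+\|g_j\|_\infty\|g_l\|_{C^\sigma}\big).
\end{equation}
If the $g_j$ are only in $L^\infty$, then $\cC[\mathbf g]$ is defined almost everywhere, and it still has a continuous representative. Indeed, for mollifications $\mathbf g^n$ the sequence $\cC[\mathbf g^n]$ is uniformly Cauchy by \eqref{h2}, and it converges to $\cC[\mathbf g]$ in $L^1$ by the bound on the marginals.

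\subsection{Estimates of the memory kernel}
Define
\[
\cI_\tau[\mathbf g]=\int e^{i\tau\Omega}g_2g_3g_4\,dk_3dk_4,\qquad
\cT_\tau[\mathbf g]=\int_\R\frac{ie^{i\tau\omega}}{\omega+i0}\,\varrho[g_2g_3g_4](\omega,\cdot)\,d\omega\quad(\tau\geq0),
\]
and put $\cT_\tau[\mathbf g]=-\overline{\cT_{-\tau}[\overline{\mathbf g}]}$ for $\tau<0$. The trilinear maps $\cI_\tau$ are bounded on $X$ and depend smoothly on $\tau$. From the definitions,
\begin{equation}\label{anti}
\partial_\tau\cT_\tau=-\cI_\tau\quad(\tau\neq0),\qquad
\cT_0[\mathbf g]-\cT_{0-}[\mathbf g]=2\Re\cT_0[\mathbf g]=\cC[\mathbf g]\quad(\mathbf g\text{ real}).
\end{equation}
The quantities in the introduction are $\kappa^\pm(f)=\cT_0[f^\mp,f^\pm,f^\pm]$ and $A^\pm(f)=\cC[f^\mp,f^\pm,f^\pm]$.

\begin{lemma}\label{memory}
For all $\tau\in\R$ we have $\|\cT_\tau[\mathbf g]\|\leq C\langle\tau\rangle^{-\delta}\|g_2\|\|g_3\|\|g_4\|$.
\end{lemma}

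\begin{proof}
Let $\|g_j\|=1$ and $\sigma=3\alpha/2<\alpha_0$. The Littlewood--Paley piece of $g_j$ at frequency $R\geq1$ has supremum norm at most $CR^{-\alpha}$ and $C^\sigma$ norm at most $CR^{\alpha/2}$. Given three pieces with frequencies $R\geq R'\geq R''$, we apply \eqref{h1} with the highest one in the role of $g$. This gives the bound $CR^{-\alpha}(R')^{\alpha/2}(R'')^{-\alpha}$, which is summable. Hence $\varrho=\varrho[g_2g_3g_4]$ is bounded in $C^{3\alpha/2}(\R\times\T^d)$. Consequently,
\[
\|\varrho(\cdot,k)\|_{C^{\alpha/2}(\R)}\leq C,\qquad\|\varrho(\cdot,k)-\varrho(\cdot,k')\|_{C^{\alpha/2}(\R)}\leq C|k-k'|^\alpha .
\]
It remains to show that, for $\varphi$ supported in $[-4d,4d]$ with $\|\varphi\|_{C^{\alpha/2}}\leq1$,
\[
\Big|\int\frac{e^{i\tau\omega}\varphi(\omega)}{\omega+i0}\,d\omega\Big|\leq C\langle\tau\rangle^{-\alpha/4}\qquad(\tau\geq0).
\]
The integral vanishes when $\varphi$ is replaced by $i/(\omega+i)$, as one sees by closing the contour in the upper half-plane. It is therefore the Fourier transform of the integrable function
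\[
\psi(\omega)=\frac1\omega\Big(\varphi(\omega)-\frac{i\varphi(0)}{\omega+i}\Big).
\]
Treating $|\omega|\leq2h$ and $|\omega|>2h$ separately, we get $\|\psi(\cdot+h)-\psi\|_1\leq Ch^{\alpha/2}\log(2/h)$ for $0<h\leq1$. The choice $h=\pi/\tau$ for $\tau\geq\pi$ completes the proof.
\end{proof}

\subsection{Weak continuity}
The next lemma will replace strong compactness in the study of \eqref{BE}.

\begin{lemma}\label{weak}
\begin{enumerate}
\item Let $J\subset\{1,2,3,4\}$ have at most three elements, and let $g_j^n\to g_j$ weakly-$*$ in $L^\infty$ for $j\in J$. Then, for every continuous $\Psi$,
\[
\int\Psi\prod_{j\in J}g_j^n\,d\mu\to\int\Psi\prod_{j\in J}g_j\,d\mu .
\]
\item For real $g\in L^\infty$ we have $\int g(k_1)g(k_2)g(k_3)g(k_4)\,d\mu\geq0$. The inequality is strict if $\int g\,dk\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_g(\tau,x)=\int e^{i(k\cdot x+\tau\en(k))}g(k)\,dk$ for $x\in\Z^d$. The van der Corput lemma in each coordinate gives $|u_1(\tau,x)|\leq C\langle\tau\rangle^{-d/3}\leq C|\tau|^{-2/3}$. We use the abstract Strichartz inequality \cite[Theorem 1.2]{KT}: a unitary group whose $\ell^1\to\ell^\infty$ norm is at most $C|\tau|^{-\sigma}$ maps $\ell^2$ into $L^q_\tau\ell^r_x$ whenever $q>2$, $r\geq2$ and $1/q+\sigma/r=\sigma/2$. With $\sigma=2/3$ it yields
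\begin{equation}\label{str}
\|u_g\|_{L^9_\tau\ell^3_x}\leq C\|g\|_2 .
\end{equation}

(1) By symmetry we may take $J=\{1,2,3\}$. We may also take $\Psi=1$, since $\Psi$ can be approximated by trigonometric polynomials in $(k_1,k_2,k_3)$ and the characters can be absorbed into the $g_j^n$. Let $0\leq\psi\leq1$ be a product of smooth functions of the single coordinates, vanishing near $\{\prod_j\cos k^j=0\}$. Inserting $\psi(k_4)$ changes the integrals by at most $C\|1-\psi\|_1$, uniformly in $n$, and this can be made arbitrarily small. For such a cutoff, $|u_\psi(\tau,x)|\leq C_\psi\langle\tau\rangle^{-d/2}$. Consider
\[
Z(\tau)=\int e^{i\tau\Omega}g_1g_2g_3\psi(k_4)\,dk_1dk_2dk_3=\sum_xu_{g_1}u_{g_2}\overline{u_{\bar g_3}u_\psi}.
\]
By \eqref{str} and the H\"older inequality,
\[
\int_{|\tau|\geq T}|Z|\,d\tau\leq C_\psi\langle T\rangle^{-1/3}\|g_1\|_2\|g_2\|_2\|g_3\|_2 .
\]
Fourier inversion gives $\int_\R Z\,d\tau=\int g_1g_2g_3\psi(k_4)\,d\mu$ for smooth $g_j$, and mollification extends this identity to bounded $g_j$. Finally, the functions $Z^n(\tau)$ built from the $g_j^n$ converge boundedly to $Z(\tau)$, because $g_1^n\otimes g_2^n\otimes g_3^n$ converges weakly-$*$. Together with the tail estimate, this proves (1).

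(2) For smooth real $g$, Fourier inversion gives
\[
\int g(k_1)g(k_2)g(k_3)g(k_4)\,d\mu=\lim_{\eta\downarrow0}\int_\R e^{-\eta\tau^2}\sum_x|u_g(\tau,x)|^4d\tau\geq\int_{-1}^1|u_g(\tau,0)|^4d\tau .
\]
The inequality between the outer terms extends to $L^\infty$ by mollification. Since $u_g(\cdot,0)$ is continuous and $u_g(0,0)=\int g\,dk$, the claim follows.
\end{proof}

\section{Relaxation for the quantum Boltzmann equation}\label{sec:BE}
We need the long-time behavior of \eqref{BE} in the norm of $X$, which the $L^2$ theory of \cite{LMS} does not provide. Put
\[
q(f)=f_1^-f_2^-f_3^+f_4^+-f_1^+f_2^+f_3^-f_4^- .
\]
The quartic terms cancel, so $q(f)$ is a linear combination of products of at most three different $f_j$. The symmetries of $\mu$ give
\begin{equation}\label{weakform}
\int hQ(f)\,dk=\int h_1q(f)\,d\mu=\frac14\int q(f)\,\Delta h\,d\mu .
\end{equation}

\subsection{Equilibria and linearization}
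The proof of the first part of the following lemma is Spohn's argument \cite{Sp}, specialized to our band.

\begin{lemma}\label{class}
\begin{enumerate}
\item If $h$ is continuous and $\Delta h=0$ $\mu$-a.e., then $h\in\operatorname{span}\{1,\en\}$.
\item Let $0\leq f\leq1$ be measurable with $q(f)=0$ $\mu$-a.e., and suppose that $\{0<f<1\}$ has positive measure. Then $f$ is a Fermi--Dirac distribution, and $A^\pm(f)>0$ on $\T^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i\neq j$, consider the following vector field in $(k,p)\in\T^{2d}$:
\[
(\sin k^j-\sin p^j)(\partial_{k^i}-\partial_{p^i})-(\sin k^i-\sin p^i)(\partial_{k^j}-\partial_{p^j}).
\]
Its flow preserves $k+p$ and $\en(k)+\en(p)$. Two points of a nontrivial orbit form a regular collision, so $h(k)+h(p)$ is constant along the flow. Hence, in the sense of distributions,
\[
(\sin k^j-\sin p^j)(\partial_ih(k)-\partial_ih(p))=(\sin k^i-\sin p^i)(\partial_jh(k)-\partial_jh(p)).
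\]
Testing against $\sin p^j$ in the variable $p$, we find $\partial_ih(k)=2c_j\sin k^i+\text{const}$, where $c_j=\int\sin p^j\,\partial_jh(p)\,dp$. The constant vanishes by periodicity, and testing against $\sin k^i$ gives $c_i=c_j$. Thus $\nabla h=2c_1\nabla\en$.

(2) The functions $A^\pm=A^\pm(f)$ are continuous, and $A^+f^-=A^-f^+$ a.e. Let $U=\{A^+>0,\ A^->0\}$. For small $\eta$ the set $B=\{\eta\leq f\leq1-\eta\}$ has positive measure, and $A^\pm\geq\eta^3\cC[1_B,1_B,1_B]$. By Lemma \ref{weak}(2), the open set $U$ is not empty. On $U$ we may take $f=A^+/(A^++A^-)$, which is continuous with values in $(0,1)$. Bounding $f^\pm$ from below by continuous functions, we see that $k_1\in U$ whenever there is a regular collision with $k_2,k_3,k_4\in U$.

Suppose that $U\neq\T^d$. Then some open ball contained in $U$ has a point $k_1\notin U$ on its boundary. Let $n$ be the inner normal at $k_1$. Since $\nabla\en(U)$ has interior points and $d\geq2$, there is $p\in U$ such that $w=\nabla\en(p)-\nabla\en(k_1)$ is not a multiple of $n$. Near $\xi=0$, the equation
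\[
\en(k_1)+\en(p+\xi)-\en(p)-\en(k_1+\xi)=0
\]
defines a smooth hypersurface whose normal at $0$ is $w$. It contains arbitrarily small $\xi$ for which $k_1+\xi$ lies in the ball. For such $\xi$, the collision $(k_1,p+\xi,p,k_1+\xi)$ is regular, and its last three momenta lie in $U$. This contradicts $k_1\notin U$. Hence $U=\T^d$, and (1) applies to $h=\log(f^-/f^+)$.
\end{proof}

Next we linearize at a Fermi--Dirac distribution $m$. We use the symmetrization by the weight $m(1-m)$ and the splitting into a collision frequency and a compact operator, as in Bae, Jang and Yun \cite{BJY}. Let $P$ be the orthogonal projection in $L^2(dk/(m^+m^-))$ onto $m^+m^-\operatorname{span}\{1,\en\}$. Then
\begin{equation}\label{P}
\|Pg\|\leq C\big(|N(g)|+|E(g)|\big).
\end{equation}

\begin{lemma}\label{gap}
We have $PL=LP=0$, $\operatorname{spec}L\subset[0,\infty)$ and $\gamma_*(m)>0$. For every $\gamma'<\gamma_*(m)$,
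\[
\|e^{-tL}(1-P)g\|\leq Ce^{-\gamma't}\|g\|,\qquad\|e^{-t\kappa(m)}\|\leq Ce^{-\gamma't}\qquad(t\geq0).
\]
\end{lemma}

\begin{proof}
Write $L=\nu-K$, where $Kg=m^-DA^+(m)g-m^+DA^-(m)g$. By Lemma \ref{class}(2), $\nu>0$. By \eqref{tame}, $K$ maps $X$ boundedly into $C^{3\alpha/2}$, so it is compact on $X$. Outside the interval $\nu(\T^d)$, the spectrum of the bounded operator $L$ therefore consists of isolated eigenvalues of finite multiplicity. Linearizing \eqref{weakform}, we obtain
\[
\int\overline{h'}\,L(m^+m^-h)\,dk=\frac14\int m_1^-m_2^-m_3^+m_4^+\,\Delta h\,\overline{\Delta h'}\,d\mu .
\]
Thus $L$ is symmetric and nonnegative for the weighted inner product. By Lemma \ref{class}(1), its kernel is the range of $P$. It follows that $PL=LP=0$ and that the spectrum of $L$ on $(1-P)X$ is a compact subset of $(0,\infty)$. The spectral mapping theorem gives the first estimate. The second follows from $\kappa(m)\in X$ and $\Re\kappa(m)=\nu/2$, which imply $\|e^{-t\kappa(m)}\|\leq C(1+t)e^{-t\min\nu/2}$.
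\end{proof}

\subsection{Convergence for large data}

\begin{proposition}\label{relax}
For $f_0\in\cD$, equation \eqref{BE} has a unique solution $f\in C^1([0,\infty);X)$, and $0\leq f\leq1$. There is exactly one Fermi--Dirac distribution $m$ with the same $N$ and $E$ as $f_0$. For every $\gamma<\gamma_*(m)$ we have $\|f(t)-m\|\leq Ce^{-\gamma t}$.
\end{proposition}

\begin{proof}
{\bf (1) Existence.} The map $Q$ is a continuous polynomial on $C(\T^d)$ and on $X$. For small $h>0$, the Euler step $f\mapsto f+hQ(f)$ preserves the set $\{0\leq f\leq1\}$. Hence \eqref{BE} has a global solution in $C(\T^d)$ with values in this set. On this set \eqref{tame} gives $\|Q(f)\|\leq C(1+\|f\|)$, so the solution stays in $X$. By \eqref{weakform}, it conserves $N$ and $E$.

{\bf (2) Weak convergence.} Let $\cS(f)=-\int(f^+\log f^++f^-\log f^-)\,dk$, so that $0\leq\cS\leq\log2$. For $x,y\in(0,1]$ we have $(x-y)\log(x/y)\geq(x-y)^2$. If $0<f_0<1$, then $0<f(t)<1$, and \eqref{weakform} gives
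\[
\cS(f(t))\geq\cS(f_0)+\frac14\int_0^t\!\int q(f(u))^2\,d\mu\,du .
\]
Continuous dependence in $C(\T^d)$ extends this inequality to all $f_0\in\cD$. Since $f$ is uniformly Lipschitz in time with values in $C(\T^d)$, we conclude that $q(f(t))\to0$ in $L^2(\mu)$.

Let $m$ be a weak-$*$ limit point of $f(t)$ as $t\to\infty$. Lemma \ref{weak}(1) gives $q(m)=0$ $\mu$-a.e. By concavity, $\cS(m)\geq\cS(f_0)$. The latter number is positive, because $f_0$ is continuous and is neither identically $0$ nor identically $1$. By Lemma \ref{class}, $m$ is a Fermi--Dirac distribution. If $m'$ is another one with the same $N$ and $E$, then
\[
\int(m-m')\Big(\log\frac{m}{1-m}-\log\frac{m'}{1-m'}\Big)dk=0,
\]
so $m'=m$. Thus $g(t)=f(t)-m$ tends to zero weakly-$*$.

{\bf (3) Uniform convergence.} We have $\frac12\frac d{dt}\|g\|_2^2=\int g_1q(m+g)\,d\mu$. Expand
\[
q(m+g)=\sum_{1\leq|J|\leq3}c_J\prod_{j\in J}g_j\qquad\text{on }\{\Omega=0\},
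\]
with smooth coefficients $c_J$. The term $J=\{1\}$ contributes $-\int\nu g^2dk$. The term $J=\{2,3,4\}$ has $c_J=-1$, so its contribution is nonpositive by Lemma \ref{weak}(2). In every other term, $g_1\prod_{j\in J}g_j$ involves at most three momenta, and it is linear in $g_j$ for some $j\neq1$. These terms tend to zero by Lemma \ref{weak}(1), applied along subsequences on which $g^2$ converges weakly-$*$. Therefore
\[
\tfrac12\tfrac d{dt}\|g\|_2^2\leq-(\min\nu)\|g\|_2^2+o(1),
\]
and $\|g(t)\|_2\to0$. By \eqref{h2}, $A^\pm(f(t))\to A^\pm(m)$ uniformly. Hence $\partial_tg=-\nu g+o(1)$ in $L^\infty$, and $\|g(t)\|_\infty\to0$.

{\bf (4) Convergence in $X$.} By \eqref{tame}, $\|Q(m+g)+Lg\|\leq C\|g\|_\infty\|g\|$. Moreover, $Pg=0$. For $\gamma<\gamma'<\gamma_*(m)$ and $t\geq t_0$, Lemma \ref{gap} gives
\[
\|g(t)\|\leq Ce^{-\gamma'(t-t_0)}\|g(t_0)\|+C\int_{t_0}^te^{-\gamma'(t-u)}\|g(u)\|_\infty\|g(u)\|\,du .
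\]
We take $t_0$ large and apply the Gr\"onwall inequality.
\end{proof}

\section{Global existence and conservation laws}\label{sec:exist}
In this section $\lambda$ is arbitrary. A kernel is called \emph{positive} if, for each $k$, it is Hermitian and positive semidefinite in $(t,s)$. The derivative in the first time variable is denoted by $\partial_1$.

\begin{proposition}\label{exist}
Let $f_0\in X$ with $0\leq f_0\leq1$. Then \eqref{KB}--\eqref{Sigma} has a unique solution $G^\pm\in C^1([0,\infty)^2;X)$. The kernels $G^\pm$ are positive, $G^0(t,t)=1$, and $|G^\pm|\leq1$.
\end{proposition}

\begin{proof}
First let continuous positive kernels $\Sigma^\pm$ be given. For $t\geq s$, let $R(t,s)$ be the resolvent of the linear Volterra equation. It satisfies $R(s,s)=1$ and
\begin{align*}
\partial_tR(t,s)&=-i\en R(t,s)-\lambda^2\int_s^t\Sigma^0(t,v)R(v,s)\,dv,\\
\partial_sR(t,s)&=i\en R(t,s)+\lambda^2\int_s^tR(t,v)\Sigma^0(v,s)\,dv .
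\end{align*}
Define the positive kernels
\[
G^\pm(t,s)=R(t,0)f_0^\pm\overline{R(s,0)}+\lambda^2\int_0^t\!\int_0^sR(t,u)\Sigma^\pm(u,v)\overline{R(s,v)}\,dv\,du .
\]
Integrating $\partial_u\big(R(t,u)\overline{R(s,u)}\big)$ over $0\leq u\leq s$, we get $G^0(t,s)=R(t,s)$ for $t\geq s$. Differentiation in $t$ now shows that $G^\pm$ solves \eqref{KB} with the given $\Sigma^\pm$. Since $G^0(t,t)=1$, positivity implies $|G^\pm|\leq1$. By the Schur product theorem, the kernels computed from $G^\pm$ by \eqref{Sigma} are again positive, and they are bounded by $1$.

We iterate this construction, starting from $\Sigma^\pm=0$, and call the iterates $G_n$. For $s\leq t$, each of them satisfies
\begin{equation}\label{integrated}
G(t,s)=G(0,0)+2\Re\int_0^s\partial_1G(u,u)\,du+\int_s^t\partial_1G(u,s)\,du .
\end{equation}
By \eqref{KB}, the integrands at time $u$ involve only values on $[0,u]^2$. Hence $z_n(t)=\sup_{[0,t]^2}\|G_{n+1}-G_n\|_\infty$ satisfies $z_n(t)\leq C_T\int_0^t(z_n+z_{n-1})\,du$ for $t\leq T$. The iterates therefore converge locally uniformly to a solution with the stated positivity and bounds. The same estimate proves uniqueness.

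Finally, let $z_\xi(t)$ be the supremum of $|G^\pm(\cdot,\cdot,k+\xi)-G^\pm(\cdot,\cdot,k)|$ over $[0,t]^2\times\T^d$ and both signs. The corresponding increment of $\Sigma^\pm$ is at most $z_\xi(t)$. Thus \eqref{integrated} gives $z_\xi(t)\leq C_T(|\xi|^\alpha+\int_0^tz_\xi\,du)$, and $G$ is locally bounded in $X$. By \eqref{KB}, it is then locally Lipschitz, and hence $C^1$, with values in $X$.
\end{proof}

The conservation laws below are due to Baym and Kadanoff \cite{BK}. We include a direct verification.

\begin{lemma}\label{cons}
Let $W(t,u)=\int\Sigma^+(t,u)G^-(u,t)\,dk$. For all $t\geq0$,
\[
N(G^+(t,t))=N(f_0),\qquad E(G^+(t,t))-\lambda^2\Im\int_0^tW(t,u)\,du=E(f_0).
\]
\end{lemma}

\begin{proof}
By \eqref{KB}, we have $\frac d{dt}G^+(t,t)=2\lambda^2\Re I(t)$, where
\[
I(t)=\int_0^t\big(\Sigma^+(t,u)G^-(u,t)-\Sigma^-(t,u)G^+(u,t)\big)\,du .
\]
Note that $W=\int G_3^+G_4^+\overline{G_1^-G_2^-}\,dk_1dk_3dk_4$, with all kernels taken at $(t,u)$. Exchanging the two pairs of momenta gives $\int\Sigma^-(t,u)G^+(u,t)\,dk=\overline W$. Hence $\Re\int I\,dk=0$, and the density is conserved.

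Since $W(t,t)$ is real, the same symmetries give
\[
\frac d{dt}\Im\int_0^tW\,du=2\Im\int dk\int_0^t\big(\partial_tG^+(t,u)\Sigma^-(u,t)-\partial_tG^-(t,u)\Sigma^+(u,t)\big)\,du .
\]
We insert \eqref{KB}. The terms $-i\en G^\pm$ contribute $2\int\en\Re I\,dk=\lambda^{-2}\frac d{dt}E(G^+(t,t))$. To treat the memory terms, fix $t$ and $k$, and regard the kernels as operators on $L^2(0,t)$, with an inner product that is antilinear in its first entry. Put $\phi^\pm=\Sigma^\pm(\cdot,t)$, and let $R$ have the kernel $1_{\{v>u\}}G^0(v,u)$, so that $R+R^*=G^0$. The memory terms contribute $2\lambda^2$ times the integral over $k$ of
\[
\Im\big\langle\phi^++\phi^-,\,G^-\phi^+-G^+\phi^-\big\rangle+\Im\big(\langle\phi^+,R^*\phi^-\rangle-\langle\phi^-,R^*\phi^+\rangle\big).
\]
The operators $G^\pm$ are self-adjoint, so the first term equals $-\Im\langle\phi^+,G^0\phi^-\rangle$. The second equals $\Im\langle\phi^+,G^0\phi^-\rangle$, and the sum vanishes.
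\end{proof}

\section{Estimates on the kinetic time scale}\label{sec:kin}

\subsection{Reformulation of the equations}
Let $\epsilon=\lambda^2\in(0,1]$. We rescale time and remove the free oscillation by setting
\[
\Phi^\pm(t,s)=e^{i(t-s)\en/\epsilon}G^\pm(t/\epsilon,s/\epsilon),\qquad F(t)=\Phi^+(t,t),\qquad\bPhi^\pm=(\overline{\Phi^\mp},\Phi^\pm,\Phi^\pm).
\]
Then $\Phi^\pm(t,t)=F^\pm(t)$, and \eqref{KB} becomes
\begin{equation}\label{KBs}
\partial_t\Phi^\pm(t,s)=-\int_0^t\Xi^0(t,u)\Phi^\pm(u,s)\,du+\int_0^s\Xi^\pm(t,u)\Phi^0(u,s)\,du,
\end{equation}
where $\Xi^\pm(t,u)=\epsilon^{-1}\cI_{(t-u)/\epsilon}[\bPhi^\pm(t,u)]$. As before, the superscript $0$ denotes the sum over both signs.

By \eqref{anti}, $\epsilon^{-1}\cI_{(t-u)/\epsilon}=\partial_u\cT_{(t-u)/\epsilon}$ for $u\neq t$. We integrate by parts on each side of $u=t$. For $r\geq0$ and $Y\in C^1([0,r];X)$ this gives
\begin{equation}\label{ibp}
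\begin{split}
\int_0^r\Xi^\pm(t,u)Y(u)\,du&=\cT_{(t-r)/\epsilon}[\bPhi^\pm(t,r)]Y(r)+1_{\{r>t\}}A^\pm(F(t))Y(t)\\
&\quad-\cT_{t/\epsilon}[\bPhi^\pm(t,0)]Y(0)-\int_0^r\partial_u\big(\cT_\tau[\bPhi^\pm(t,u)]Y(u)\big)\Big|_{\tau=(t-u)/\epsilon}du .
\end{split}
\end{equation}
We give a name to the terms produced by the second line. Write $t\vee s=\max\{t,s\}$. A \emph{remainder} is an expression
\[
\cR(t,s)=\mathcal B(t,s)+\int_0^{t\vee s}\mathcal J(t,u,s)\,du
\]
of the following form. The term $\mathcal B$ is a fixed signed sum of products $\cT_{t/\epsilon}[\bPhi^\sigma(t,0)]\Phi^{\sigma'}(0,s)$ with $\sigma,\sigma'\in\{+,-\}$. The term $\mathcal J$ is a fixed signed sum of products $\cT_{(t-u)/\epsilon}[\bPhi^\sigma(t,u)]\Phi^{\sigma'}(u,s)$ in which exactly one of the four factors $\Phi$ is differentiated in $u$, each multiplied by $1_{\{u<t\}}$ or $1_{\{u<s\}}$.

We insert \eqref{ibp} into \eqref{KBs} and into Lemma \ref{cons}, and use $\Phi^0(s,s)=1$. This yields the exact identities
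\begin{align}
\partial_t\Phi^\pm(t,s)&=-\kappa(F(t))\Phi^\pm(t,s)+1_{\{s>t\}}A^\pm(F(t))\Phi^0(t,s)\notag\\
&\quad+\cT_{(t-s)/\epsilon}[\bPhi^\pm(t,s)]+\cR^\pm(t,s),\label{off}\\
\partial_tF(t)&=Q(F(t))+2\Re\cR^+(t,t),\label{diag}\\
E(F(t))&=E(F(0))+\epsilon\Im\int\big(\kappa^+(F(t))F^-(t)+\cR^E(t,t)\big)\,dk,\label{energy}
\end{align}
where $\cR^\pm$ and $\cR^E$ are remainders. Here \eqref{diag} follows from \eqref{off} and $\partial_tF=2\Re\partial_1\Phi^+(t,t)$.

\begin{lemma}\label{rem}
Let $\gamma>0$ and $1\leq M_0\leq M$. Suppose that on $[0,T]^2$
\[
\|\Phi(t,s)\|\leq M_0e^{-\gamma|t-s|},\qquad\|\partial_1\Phi(t,s)\|\leq Me^{-\gamma|t-s|}.
\]
Then every remainder satisfies, on $[0,T]^2$,
\begin{align}
\|\mathcal B(t,s)\|&\leq CM_0^4\langle t/\epsilon\rangle^{-\delta}e^{-3\gamma t-\gamma s},\label{B}\\
\|\mathcal J(t,u,s)\|&\leq CM^4\epsilon^\delta|t-u|^{-\delta}e^{-3\gamma|t-u|-\gamma|u-s|},\label{J}\\
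\|\cR(t,s)\|&\leq C\big(M_0^4\langle t/\epsilon\rangle^{-\delta}+M^4\epsilon^\delta\big)e^{-\gamma|t-s|}.\label{R}
\end{align}
The constants do not depend on $T$ or $\epsilon$.
\end{lemma}

\begin{proof}
Since $\Phi^\pm$ is Hermitian, the derivative in the second variable obeys the same bound as $\partial_1\Phi$. Hence \eqref{B} and \eqref{J} follow from Lemma \ref{memory}. For \eqref{R} we use $|t-u|+|u-s|\geq|t-s|$ and the integrability of $|x|^{-\delta}e^{-2\gamma|x|}$.
\end{proof}

\subsection{Uniform-in-time estimates}
Fix $f_0\in\cD$, let $f$ and $m$ be as in Proposition \ref{relax}, and let $0<\gamma<\gamma'<\gamma_*(m)$. Put
\[
U(t,s)=\exp\Big(-\int_s^t\kappa(f(u))\,du\Big),\qquad t\geq s.
\]
The function $\|\kappa(f(u))-\kappa(m)\|$ is integrable on $[0,\infty)$, and $X$ is a commutative Banach algebra. Lemma \ref{gap} therefore gives
\begin{equation}\label{U}
\|U(t,s)\|\leq Ce^{-\gamma'(t-s)}.
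\end{equation}
Since $Q$ is a polynomial, we also have, on bounded subsets of $X$,
\begin{equation}\label{lin}
\|Q(F)-Q(\tilde F)+L(F-\tilde F)\|\leq C\big(\|F-m\|+\|\tilde F-m\|\big)\|F-\tilde F\|.
\end{equation}
In the next statement we let the datum of \eqref{KBs} vary near $f_0$. This will make the constants in Theorem \ref{main} uniform.

\begin{proposition}\label{uniform}
There are $\eta_1>0$ and $M,C\geq1$, depending on $f_0$ and $\gamma$, with the following property. Let $\Phi$ be the solution with datum $F(0)\in\cD$, and suppose that $\epsilon^\delta+\|F(0)-f_0\|\leq\eta_1$. Then
\begin{align}
\|\Phi(t,s)\|+\|\partial_1\Phi(t,s)\|&\leq Me^{-\gamma|t-s|}&&(t,s\geq0),\label{bound}\\
\|\Phi^\pm(t,s)-U(t,s)f^\pm(s)\|&\leq C\big(\epsilon^\delta+\|F(0)-f_0\|\big)e^{-\gamma(t-s)}&&(t\geq s\geq0).\label{approx}
\end{align}
\end{proposition}

\begin{proof}
Define
\[
M_0(T)=\sup_{[0,T]^2}e^{\gamma|t-s|}\|\Phi(t,s)\|,\qquad M(T)=M_0(T)+\sup_{[0,T]^2}e^{\gamma|t-s|}\|\partial_1\Phi(t,s)\|.
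\]
These functions are finite and continuous by Proposition \ref{exist}, and $1\leq M_0(0)=M(0)\leq C$. Assume that $M(T)\leq\epsilon^{-\delta/8}$. Then
\[
\eta:=\|F(0)-f_0\|+\epsilon^\delta M(T)^4\leq\eta_1+\eta_1^{1/2}.
\]
All constants below are independent of $T$, $\epsilon$ and $F(0)$.

{\bf (1) The diagonal.} Let $g=F-f$. By \eqref{P}, the conservation of $N$, \eqref{energy} and \eqref{R}, we have $\|Pg(t)\|\leq C\eta$. As long as $\|g\|\leq1$, the relations \eqref{diag}, \eqref{R} and \eqref{lin} give
\[
\|\partial_tg+Lg\|\leq C\big(e^{-\gamma t}+\|g\|\big)\|g\|+C\eta(1+t^{-\delta}).
\]
We apply Lemma \ref{gap} to $(1-P)g$. The function $z(t)=\sup_{[0,t]}\|g\|$ then satisfies
\[
z(t)\leq C\eta+Cz(t)^2+C\int_0^te^{-\gamma u}z(u)\,du .
\]
The Gr\"onwall inequality gives $z\leq C(\eta+z^2)$. Since $z$ is continuous and $z(0)\leq\eta$, we obtain $\|F-f\|\leq C\eta$ on $[0,T]$ when $\eta_1$ is small.

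{\bf (2) The off-diagonal values.} Let $s<t\leq T$. By \eqref{off}, Lemma \ref{memory}, \eqref{R} and the first step,
\[
\|(\partial_t+\kappa(f(t)))\Phi^\pm(t,s)\|\leq C\eta\big(M_0(T)+(t-s)^{-\delta}\big)e^{-\gamma(t-s)}.
\]
We start the Duhamel formula from $\Phi^\pm(s,s)=F^\pm(s)$ and use \eqref{U}. Since $\gamma<\gamma'$, this yields
\begin{equation}\label{step2}
\|\Phi^\pm(t,s)-U(t,s)f^\pm(s)\|\leq C\eta M_0(T)e^{-\gamma(t-s)}.
\end{equation}
Hence $M_0(T)\leq C+C\eta M_0(T)$, and so $M_0(T)\leq C$.

{\bf (3) The derivative.} For all $t,s\leq T$, the relations \eqref{off} and \eqref{R} give
\[
e^{\gamma|t-s|}\|\partial_1\Phi(t,s)\|\leq C\big(M_0(T)^4+\eta\big)\leq C .
\]

We have shown that $M(T)\leq\epsilon^{-\delta/8}$ implies $M(T)\leq M$ for a fixed constant $M$. Choose $\eta_1$ so small that $M<\eta_1^{-1/8}$. By continuity, $M(T)\leq M$ for every $T$. This is \eqref{bound}, and \eqref{step2} becomes \eqref{approx}.
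\end{proof}

\section{Convergence to the thermal state}\label{sec:therm}

\subsection{Contraction of time translates}

\begin{proposition}\label{contract}
Let $m$ be a Fermi--Dirac distribution, $0<\gamma<\gamma_*(m)$ and $M\geq1$. There are $\eta_2,C>0$ with the following property. Let $\epsilon^\delta\leq\eta_2$, and let $\Phi$ and $\tilde\Phi$ be solutions of \eqref{KBs} whose data have the same $N$ and $E$. Suppose that both satisfy \eqref{bound} and that
\[
\|F(t)-m\|\leq\eta_2,\qquad\|\tilde F(t)-m\|\leq\eta_2\qquad\text{for }t\geq T_0 .
\]
Then, for all $h,\tilde h\geq T_0$ and $t,s\geq0$,
\[
\|\Phi(t+h,s+h)-\tilde\Phi(t+\tilde h,s+\tilde h)\|\leq Ce^{-\gamma(t\vee s)}.
\]
\end{proposition}

\begin{proof}
Call this difference $D^\pm(t,s)$, and put $g(t)=D^+(t,t)=-D^-(t,t)$. For a finite $T$ define the finite numbers
\[
y=\sup_{[0,T]}e^{\gamma t}\|g(t)\|,\qquad y_0=\sup_{[0,T]^2}e^{\gamma(t\vee s)}\|D(t,s)\|,\qquad y_1=\sup_{[0,T]^2}e^{\gamma(t\vee s)}\|\partial_1D(t,s)\|.
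\]
In this proof the constants depend only on $m$, $\gamma$ and $M$. We evaluate \eqref{off}--\eqref{energy} at the shifted times and subtract.

{\bf (1) The remainders.} In $\cR(t+h,s+h)$ we shift the integration variable, so that it ranges over $-h<u<t\vee s$. By \eqref{B} and \eqref{J}, the boundary term and the integral over $u<0$ are together at most $Ce^{-3\gamma t-\gamma s}$. The same holds for $\tilde\Phi$.

On $0<u<t\vee s$, the two integrands contain the same operators $\cT_{(t-u)/\epsilon}$ and the same indicator functions. By multilinearity, their difference is a sum of terms in which one factor is $D$ or a derivative of $D$, taken at $(t,u)$ or at $(u,s)$. The other three factors obey \eqref{bound}. Since
\[
t\vee s\leq(t\vee u)+|u-s|,\qquad t\vee s\leq(u\vee s)+|t-u|,
\]
each term is at most $C(y_0+y_1)\epsilon^\delta|t-u|^{-\delta}e^{-2\gamma|t-u|}e^{-\gamma(t\vee s)}$. Therefore
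\begin{equation}\label{dR}
\|\cR(t+h,s+h)-\tilde\cR(t+\tilde h,s+\tilde h)\|\leq CYe^{-\gamma(t\vee s)},\qquad Y:=1+\eta_2(y_0+y_1).
\end{equation}

{\bf (2) The diagonal.} We have $N(g)=0$. The initial energies cancel in \eqref{energy}, so \eqref{dR} gives $|E(g(t))|\leq C\epsilon(y+Y)e^{-\gamma t}$. Since $y\leq y_0$ and $\epsilon\leq\eta_2$, it follows that $\|Pg(t)\|\leq CYe^{-\gamma t}$. By \eqref{diag}, \eqref{lin} and \eqref{dR},
\[
\|\partial_tg+Lg\|\leq C(\eta_2y+Y)e^{-\gamma t}\leq CYe^{-\gamma t}.
\]
We apply Lemma \ref{gap} with some $\gamma'>\gamma$ and use $\|g(0)\|\leq2M$. This gives $y\leq CY$.

{\bf (3) The off-diagonal values.} For $t>s$, we obtain from \eqref{off}, Lemma \ref{memory} and \eqref{dR} that
\[
\|(\partial_t+\kappa(m))D^\pm(t,s)\|\leq C\big(\eta_2y_0+y+\epsilon^\delta(t-s)^{-\delta}y_0+Y\big)e^{-\gamma t}.
\]
The first term on the right comes from replacing $\kappa(F(t+h))$ by $\kappa(m)$ in front of $D$. The second comes from $\kappa(F(t+h))-\kappa(\tilde F(t+\tilde h))$, and the third from the difference of the terms $\cT_{(t-s)/\epsilon}[\bPhi^\pm]$. The Duhamel formula and Lemma \ref{gap} give $y_0\leq C(y+Y)\leq CY$.

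{\bf (4) The derivative.} For all $t,s\leq T$, the relations \eqref{off} and \eqref{dR} give $y_1\leq C(y_0+Y)\leq CY$.

Altogether, $y_0+y_1\leq C+C\eta_2(y_0+y_1)$. For small $\eta_2$ we absorb the last term and let $T\to\infty$.
\end{proof}

\subsection{Identification of the limit}
The next proof is a stationary version of the entropy computation in \cite{IKV}. In the stationary case no gradient expansion is involved.

\begin{lemma}\label{kms}
Let $\lambda\neq0$, and let $G^\pm_\infty$ be a continuous stationary solution whose kernels are positive and decay exponentially in $\tau$, uniformly in $k$. If $G_\infty^\pm(0,k)>0$ for all $k$, then \eqref{KMS} holds.
\end{lemma}

\begin{proof}
We drop the subscript $\infty$ and write $p=(\omega,k)\in\R\times\T^d$. The functions $\widehat G^\pm$ are bounded and continuous. By Bochner's theorem they are nonnegative and integrable. For each $k$ they are real analytic in $\omega$ and not identically zero, so they are positive almost everywhere. By \eqref{Sigma},
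\[
\widehat\Sigma^\pm(p_1)=\frac1{(2\pi)^2}\int\widehat G^\mp(p_2)\widehat G^\pm(p_3)\widehat G^\pm(p_4)\,dp_3dp_4,\qquad p_2=p_3+p_4-p_1 .
\]
Hence $\widehat\Sigma^\pm$ is bounded, continuous and strictly positive.

The Fourier transform of the stationary equation is
\[
\Big(i(\en-\omega)+\lambda^2\int_0^\infty e^{i\omega\tau}\Sigma^0(\tau)\,d\tau\Big)\widehat G^\pm=\lambda^2\widehat\Sigma^\pm\,\Theta,\qquad\Theta=\int_{-\infty}^0e^{i\omega\tau}G^0(\tau)\,d\tau .
\]
It implies $(\widehat\Sigma^+\widehat G^--\widehat\Sigma^-\widehat G^+)\Theta=0$. Since $2\Re\Theta=\widehat G^++\widehat G^-$, both $\widehat G^\pm$ vanish wherever $\Theta$ does. Thus we have everywhere
\[
J:=\widehat\Sigma^+\widehat G^-=\widehat\Sigma^-\widehat G^+ .
\]
The function $h=\log(\widehat\Sigma^-/\widehat\Sigma^+)$ is continuous, and $\widehat G^-=e^h\widehat G^+$. From $J=e^h\widehat\Sigma^+\widehat G^+=e^{-h}\widehat\Sigma^-\widehat G^-$ we get $J\leq Ce^{-|h|}\widehat G^0$. Hence $hJ$ is integrable.

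On $\{p_1+p_2=p_3+p_4\}$ consider the densities
\[
\Pi^\pm=\widehat G^\mp(p_1)\widehat G^\mp(p_2)\widehat G^\pm(p_3)\widehat G^\pm(p_4).
\]
Every one-point marginal of $\Pi^+$ and of $\Pi^-$ equals $(2\pi)^2J$. Moreover, $\Pi^+=e^{\Delta h}\Pi^-$, where $\Delta h=h(p_1)+h(p_2)-h(p_3)-h(p_4)$. Therefore
\[
0=\int(\Pi^+-\Pi^-)\,\Delta h=\int\Pi^-\,(e^{\Delta h}-1)\,\Delta h .
\]
The last integrand is nonnegative, and $\Pi^->0$ almost everywhere. By continuity, $\Delta h\equiv0$. Thus $h-h(0)$ is a continuous homomorphism from $\R\times\T^d$ to $\R$, which means that $h=\beta_\lambda\omega-\zeta_\lambda$. This is \eqref{KMS}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $f_0\in\cD$, its equilibrium $m$, and any $0<\gamma<\gamma_*(m)$. Take $M$ from Proposition \ref{uniform}. Then take $\eta_2$ from Proposition \ref{contract}, decreased if necessary so that $\eta_2<\min m^\pm$. By Proposition \ref{relax}, there is $T_0$ with $\|f(t)-m\|\leq\eta_2/2$ for $t\geq T_0$. If $\epsilon^\delta+\|F(0)-f_0\|$ is small enough, then \eqref{bound} holds, and \eqref{approx} gives $\|F(t)-m\|\leq\eta_2$ for $t\geq T_0$.

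We apply Proposition \ref{contract} with $\tilde\Phi=\Phi$ and $h=T_0$. It shows that, for each $\tau$, the family $\Phi(s+\tau,s)$ is Cauchy in $X$ as $s\to\infty$. Its limit satisfies $\|\Phi_\infty(\tau)\|\leq Me^{-\gamma|\tau|}$. Letting $\tilde h\to\infty$, we obtain
\begin{equation}\label{final}
\|\Phi(t,s)-\Phi_\infty(t-s)\|\leq Ce^{\gamma T_0}e^{-\gamma(t\vee s)}
\end{equation}
for $t,s\geq T_0$. If $\min\{t,s\}\leq T_0$, then \eqref{final} follows directly from \eqref{bound}.

Put $G_\infty^\pm(\tau)=e^{-i\tau\en}\Phi_\infty^\pm(\lambda^2\tau)$. For fixed $\lambda$, the exponential bound \eqref{bound} allows us to pass to the limit in \eqref{KB} by dominated convergence. Hence $G_\infty$ is a stationary solution. Its kernels are positive by Proposition \ref{exist}, and $G_\infty^\pm(0)\geq m^\pm-\eta_2>0$. Lemma \ref{kms} gives \eqref{KMS}.

This proves (1) and (2), with uniform constants, for all data in a neighborhood of $f_0$ in $\cD$. Since $\cD$ is compact in $X$, finitely many such neighborhoods cover it.

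For (3), consider the set of pairs in $\cD\times\cD$ with equal $N$ and $E$. The two members of such a pair have the same equilibrium $m$. By the first paragraph, applied with the larger of the two constants $M$, Proposition \ref{contract} is available for all nearby pairs in this set and all small $\epsilon$. It shows that the two limits coincide. The set of pairs is compact, so a single $\lambda_0$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kinetic}]
Statement (1) was obtained in the preceding proof, where $\gamma<\gamma_*(m)$ was arbitrary. Statement (2) is \eqref{approx} with $F(0)=f_0$, written in the original variables.

For (3), we let $s\to\infty$ in \eqref{approx} with $t-s=\tau\geq0$ fixed. This gives
\[
\|\Phi^\pm_\infty(\tau)-e^{-\tau\kappa(m)}m^\pm\|\leq C\epsilon^\delta e^{-\gamma\tau}.
\]
Consequently, uniformly in $k$,
\[
\lambda^2\widehat G_\infty^\pm(\en(k),k)=2\Re\int_0^\infty\Phi_\infty^\pm(\tau,k)\,d\tau=\frac{\nu(k)}{|\kappa(m)(k)|^2}\,m^\pm(k)+O(\epsilon^\delta).
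\]
The main term is bounded below by a positive constant. Taking the quotient for the two signs and using \eqref{KMS}, we find
\[
\beta_\lambda\en(k)-\zeta_\lambda=\beta\en(k)-\zeta+O(\epsilon^\delta)\qquad\text{for all }k.
\]
Since $\en$ is not constant and $\epsilon=\lambda^2$, statement (3) follows.
\end{proof}

\end{document}
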